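\documentclass[a4paper]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\DeclareMathOperator{\scal}{scal}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Id}{Id}

\title{Circle actions, cut loci and scalar curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{53C20, 53C21, 57S15}
\keywords{positive scalar curvature, circle action, cut locus}

\begin{document}

\begin{abstract}
We give a short proof of Wiemeler's theorem that a closed connected \(G\)-manifold carries an invariant metric of positive scalar curvature if a central circle of the compact Lie group \(G\) has a fixed point component of codimension two.
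The metric is given by a formula in terms of an arbitrary invariant metric and the solution of one linear Dirichlet problem near the cut locus of the fixed submanifold.
No Morse theory, surgery or gluing of metrics is used.
\end{abstract}

\maketitle

\section{Introduction}

This note is concerned with the following question: which actions of a compact Lie group \(G\) on a closed connected manifold \(M\) preserve a metric of positive scalar curvature?

For effective actions of connected non-abelian groups such a metric always exists, by work of Lawson and Yau \cite{LY}.
For a free circle action, B\'erard Bergery \cite{BB} reduced the question to the existence of positive scalar curvature on the orbit space.
At the other end of the scale, Wiemeler \cite[Theorem 1.1]{W} found that a fixed point component of codimension two removes every obstruction.
Our purpose is to give a simpler proof of his theorem.

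\begin{theorem}[Theorem \ref{thm:main}]
\label{thm:intro}
Suppose that a compact Lie group \(G\) acts smoothly and effectively on a closed connected manifold \(M\), and that the fixed point set of some central circle \(S^1\subset G\) has a component of codimension two.
Then \(M\) carries a \(G\)-invariant metric of positive scalar curvature.
\end{theorem}

As in \cite{W}, this has the following consequence.

\begin{cor}[Corollary \ref{cor:torus}]
If a torus \(T\) of dimension \(k\geq 1\) acts effectively on a closed connected manifold with a fixed point component of codimension \(2k\), then it preserves a metric of positive scalar curvature.
This applies in particular to torus manifolds.
\end{cor}

We know of two earlier proofs of Theorem \ref{thm:intro}.
Wiemeler removes a tubular neighborhood of the fixed submanifold \(F\) to get a manifold with boundary \(Z\), writes \(M\) as a free circle quotient of \(\partial(Z\times D^2)\), and applies B\'erard Bergery's theorem.
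The hard part is to find an invariant metric of positive scalar curvature on \(\partial(Z\times D^2)\).
For this he uses special \(G\)-Morse functions \cite{M}, handle cancellation in the orbit space \cite{H}, and the equivariant form \cite{BB,H} of the surgery theorem of Gromov--Lawson \cite{GL2} and Schoen--Yau \cite{SY}.
B\"ar and Hanke \cite{BH} prove the stronger result that the space of invariant metrics of positive scalar curvature is contractible.
They also use special Morse functions and cancellation, and combine them with conformal deformations along unstable manifolds, local flexibility, and the smoothing of mean-convex singularities.

We keep Wiemeler's description of \(M\) as a quotient and replace the hard part by two observations, valid for any invariant metric on \(M\).
\begin{enumerate}
\item If the tubular neighborhood reaches almost to the cut locus of \(F\), then \(Z\) has small volume, and so its first Dirichlet eigenvalue is large.
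\item If this eigenvalue is large, then \(\partial(Z\times D^2)\) can be realized as a hypersurface \(\{|w|^2=f(x)\}\) in \(M\times\C\) whose induced metric has positive scalar curvature.
\end{enumerate}
Both constructions are automatically equivariant, so the orbit structure away from \(F\) never has to be examined.

The ingredients have well-known antecedents.
The passage from small volume to a large eigenvalue is the Faber--Krahn principle.
Using a positive solution of a linear elliptic equation as the radius of an additional circle goes back to Fischer-Colbrie and Schoen \cite{FS}.
Rounding off a manifold with boundary to a thin hypersurface in a product is the idea behind the doubling construction of Gromov and Lawson \cite{GL1}.
The form in which we write Wiemeler's quotient is that of Lerman's symplectic cut \cite{L}.
What we add is the combination of (1) and (2).

Section \ref{sec:construction} begins with two classical facts.
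We then prove (1) and (2) as Lemmas \ref{lem:tube} and \ref{lem:hyp}, and deduce the theorem and its corollary.

\section{Construction of the invariant metric}
\label{sec:construction}

Throughout, \(\Delta=\tr\Hess\), and \(\lambda_1(Z)\) denotes the lowest Dirichlet eigenvalue of \(-\Delta\) on a compact domain \(Z\) with smooth boundary.

The first fact we need is the standard description of a Riemannian manifold in polar coordinates around a submanifold; see for example \cite{IT,BP}.

\begin{theorem}
\label{thm:cut}
Let \(F\) be a non-empty closed submanifold of positive codimension in a closed connected Riemannian manifold \(M\), with normal bundle \(E\).
For a unit vector \(u\in E\) put
\[
c(u)=\sup\{t\geq 0 : \dist(\exp(tu),F)=t\}.
\]
Then \(c\) is finite, positive and continuous.
The normal exponential map sends \(\{tu: 0\leq t\leq c(u)\}\) onto \(M\), and it sends \(\{tu: 0\leq t<c(u)\}\) diffeomorphically onto an open subset of \(M\).
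\end{theorem}

The second fact is one direction of \cite[Theorem C]{BB}, in the equivariant form noted in \cite{W}.
We include the calculation.

\begin{theorem}[B\'erard Bergery]
\label{thm:quot}
Let \(N\) be a Riemannian manifold of dimension \(n+1\geq 3\) with positive scalar curvature and a free isometric circle action.
Let \(\bar g\) be the quotient metric on \(N/S^1\), and let \(\ell\) be the length of the generating vector field, regarded as a function on \(N/S^1\).
Then \(\tilde g=\ell^{2/(n-1)}\bar g\) has positive scalar curvature.
It is preserved by every isometry of \(N\) that commutes with the circle action.
\end{theorem}

\begin{proof}
The metric of \(N\) is \(\bar g+\ell^2\theta^2\) for a connection form \(\theta\).
Let \((e_i)\) be a \(\bar g\)-orthonormal frame, and take derivatives and norms with respect to \(\bar g\).
O'Neill's formula and the formula for a conformal change \cite[9.37 and 1.159]{Be} read
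\begin{align*}
\scal_N&=\scal_{\bar g}-2\frac{\Delta \ell}{\ell}-\frac{\ell^2}{4}\sum_{i,j}d\theta(e_i,e_j)^2,\\
\ell^{2/(n-1)}\scal_{\tilde g}&=\scal_{\bar g}-2\frac{\Delta \ell}{\ell}+\frac{n}{n-1}\,\frac{|\nabla \ell|^2}{\ell^2}.
\end{align*}
Hence \(\ell^{2/(n-1)}\scal_{\tilde g}\geq\scal_N>0\).
An isometry commuting with the action preserves both \(\bar g\) and \(\ell\).
\end{proof}

From now on let \(G\), \(S^1\) and \(M\) be as in Theorem \ref{thm:intro}, and let \(n=\dim M\geq 2\).
Fix a \(G\)-invariant metric \(g\) on \(M\).
Let \(F\) be the union of the codimension-two components of \(M^{S^1}\).
It is a closed \(G\)-invariant submanifold, and we denote its normal bundle by \(E\).

An isometry of \(M\) which fixes a point and its tangent space is the identity.
So \(S^1\) acts faithfully on each fiber of \(E\).
Thus \(E\) is a Hermitian line bundle on which \(S^1\) acts by scalar multiplication.
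The function \(c\) of Theorem \ref{thm:cut} is \(G\)-invariant.
In particular it is constant on the unit circle of each fiber, and we regard it as a function on \(F\).

\begin{lemma}
\label{lem:tube}
For every \(\lambda>0\) there is a smooth \(G\)-invariant function \(\rho\) on \(F\) with \(0<\rho<c\) such that
\[
Z=M\setminus\exp\{v\in E: |v|<\rho\}
\]
satisfies \(\lambda_1(Z)>\lambda\).
\end{lemma}

\begin{proof}
Given \(0<\eta<\min c\), choose a smooth function \(\rho\) with \(c-\eta<\rho<c\).
Averaging over \(G\) makes it invariant and preserves these inequalities.
By Theorem \ref{thm:cut}, \(Z\) is a compact invariant domain with smooth boundary, and it is contained in \(\exp\{c-\eta\leq|v|\leq c\}\).
The Jacobian of \(\exp\) is bounded on the compact set \(\{|v|\leq c\}\), so \(\vol Z=O(\eta)\).

Fix \(q>2\) such that \(H^1(M)\subset L^q(M)\).
For \(\varphi\in H^1_0(Z)\), extended by zero, the H\"older and Sobolev inequalities give
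\[
\|\varphi\|_2^2\leq(\vol Z)^{1-2/q}\|\varphi\|_q^2
\leq C(\vol Z)^{1-2/q}\bigl(\|\nabla\varphi\|_2^2+\|\varphi\|_2^2\bigr),
\]
where \(C\) depends only on \((M,g)\) and \(q\).
Hence \(\lambda_1(Z)\to\infty\) as \(\eta\to 0\).
\end{proof}

By compactness we can fix \(\lambda>0\) such that
\begin{equation}
\label{eq:lambda}
\scal_g(x)-2\Ric_g(a,a)+\lambda>0\qquad\text{for all } x\in M,\ a\in T_xM,\ |a|\leq 1.
\end{equation}
We call a smooth function on \(Z\) a \emph{defining function} if it is positive in the interior and vanishes on \(\partial Z\) with nowhere vanishing differential there.

\begin{lemma}
\label{lem:hyp}
Let \(Z\subset M\) be a compact \(G\)-invariant domain with non-empty smooth boundary and \(\lambda_1(Z)>\lambda\).
Then \(Z\) has a \(G\)-invariant defining function \(f\) such that
\[
N_f=\{(x,w)\in Z\times\C: |w|^2=f(x)\}
\]
is a closed smooth hypersurface of positive scalar curvature in the Riemannian product \(M\times\C\).
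\end{lemma}

\begin{proof}
The form \(Q(\varphi)=\int_Z(|\nabla\varphi|^2-\lambda\varphi^2)\) is coercive on \(H_0^1(Z)\).
So the problem
\begin{equation}
\label{eq:h}
-\Delta h=1+\lambda h\ \text{ on } Z,\qquad h=0\ \text{ on }\partial Z
\end{equation}
has a unique solution, which is smooth up to the boundary \cite[Chapter 8]{GT}.
By uniqueness \(h\) is \(G\)-invariant.
Testing \eqref{eq:h} with \(h_-=\max(-h,0)\) gives \(Q(h_-)=-\int_Z h_-\leq0\), so \(h\geq 0\).
Suppose that \(h\) and \(dh\) both vanish at some point of \(Z\).
Then the Hessian at that point is non-negative on a half-space, hence non-negative, which contradicts \(\Delta h=-1\).
Therefore \(h\) is a defining function.

We take \(f=2\varepsilon h\) with \(0<\varepsilon\leq1\) small.
Extend \(h\) smoothly to a neighborhood of \(Z\) so that it is negative outside \(Z\).
Then \(N_f\) is the zero set of \(\Phi(x,w)=\frac12|w|^2-\varepsilon h(x)\), and along \(N_f\) we have
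\begin{equation}
\label{eq:grad}
|\nabla\Phi|^2=2\varepsilon h+\varepsilon^2|\nabla h|^2>0.
\end{equation}
So \(N_f\) is a closed smooth hypersurface.

Write the unit normal as \(\nu=\nabla\Phi/|\nabla\Phi|=(a,b)\in T_xM\oplus\C\), so that \(|a|^2+|b|^2=1\).
Put
\[
S=\Hess\Phi=(-\varepsilon\Hess h)\oplus\Id_{\C}.
\]
The second fundamental form \(A\) of \(N_f\) is the restriction of \(S/|\nabla\Phi|\) to \(\nu^\perp\).
Since \(S(\nu,\nu)=|b|^2+O(\varepsilon|a|^2)\), we get
\begin{align*}
|\nabla\Phi|\tr A&=\tr S-S(\nu,\nu)\\
&=1+|a|^2-\varepsilon\Delta h+O(\varepsilon|a|^2),\\
|\nabla\Phi|^2|A|^2&=|S|^2-2|S\nu|^2+S(\nu,\nu)^2\\
&=2-2|b|^2+|b|^4+O(\varepsilon|a|^2+\varepsilon^2)\\
&=1+|a|^4+O(\varepsilon|a|^2+\varepsilon^2).
\end{align*}
Here and below the implied constants depend only on \(n\), \(\lambda\) and the \(C^2\)-norm of \(h\) on \(Z\).
It follows that
\[
|\nabla\Phi|^2\bigl((\tr A)^2-|A|^2\bigr)=2|a|^2-2\varepsilon\Delta h+O(\varepsilon|a|^2+\varepsilon^2).
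\]
Subtracting \(\lambda\) times \eqref{eq:grad} and using \eqref{eq:h}, we obtain
\[
|\nabla\Phi|^2\bigl((\tr A)^2-|A|^2-\lambda\bigr)=2(|a|^2+\varepsilon)+O\bigl(\varepsilon(|a|^2+\varepsilon)\bigr).
\]
For small \(\varepsilon\) the right-hand side is positive at every point of \(N_f\).
The Gauss equation and \eqref{eq:lambda} now give
\[
\scal_{N_f}=\scal_g-2\Ric_g(a,a)+(\tr A)^2-|A|^2>0.\qedhere
\]
\end{proof}

It remains to recognize \(M\) as a quotient of \(N_f\).

\begin{theorem}
\label{thm:main}
Let a compact Lie group \(G\) act smoothly and effectively on a closed connected manifold \(M\).
If \(M^{S^1}\) has a component of codimension two for some central circle \(S^1\subset G\), then \(M\) carries a \(G\)-invariant metric of positive scalar curvature.
\end{theorem}

\begin{proof}
Choose \(\lambda\) as in \eqref{eq:lambda}, then \(\rho\) and \(Z\) by Lemma \ref{lem:tube}, and then \(f\) by Lemma \ref{lem:hyp}.
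The formulas
\[
\gamma(x,w)=(\gamma x,w),\qquad z*(x,w)=(zx,z^{-1}w)\qquad(\gamma\in G,\ z\in S^1)
\]
define commuting isometric actions of \(G\) and of a circle on \(N_f\).
The action \(*\) is free: this is clear where \(w\neq0\), and where \(w=0\) the point \(x\) lies in the circle bundle \(\partial Z\), on which \(S^1\) acts freely.
By Theorem \ref{thm:quot}, it suffices to show that \(N_f/S^1\) is \(G\)-equivariantly diffeomorphic to \(M\).

We identify \(\{|v|<c\}\subset E\) with its image under \(\exp\), and put \(r=|v|/\rho\).
Then \(\partial Z=\{r=1\}\), and \(r\) is defined on a neighborhood of the compact tube \(\{r\leq1+\delta\}\) for some \(\delta>0\).
Choose an invariant defining function \(f_0\) on \(Z\) which equals \(r-1\) near \(\partial Z\).
The ratio \(f_0/f\) extends to a smooth positive function on \(Z\).
Multiplying \(w\) by its square root gives a diffeomorphism \(N_f\to N_{f_0}\) that respects both actions.
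So we may work with \(N_{f_0}\).

Let \(\psi:(1,\infty)\to(0,\infty)\) be a diffeomorphism with \(\psi(r)=\sqrt{r-1}\) near \(1\) and \(\psi(r)=r\) for \(r\geq1+\delta\).
Define a \(G\)-equivariant diffeomorphism
\[
\Psi:Z\setminus\partial Z\to M\setminus F
\]
by \(\Psi(ru)=\psi(r)u\) for \(u\in\partial Z\), \(1<r\leq1+\delta\), and by the identity elsewhere.
For \((x,w)\in N_{f_0}\) with \(w\neq0\) put
\[
p(x,w)=\frac{w}{|w|}\cdot\Psi(x),
\]
where the dot denotes the circle action on \(M\).
This map is \(G\)-equivariant and \(*\)-invariant.
The pair \((p,w/|w|)\) identifies \(N_{f_0}\cap\{w\neq0\}\) with \((M\setminus F)\times S^1\), so \(p\) is the orbit map on this set.

Near \(\{w=0\}\), the manifold \(N_{f_0}\) is parametrized by
\[
(u,w)\mapsto\bigl((1+|w|^2)u,w\bigr),\qquad u\in\partial Z,\quad |w|\text{ small}.
\]
In these coordinates \(z*(u,w)=(zu,z^{-1}w)\) and \(p(u,w)=wu\in E\).
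The last formula extends smoothly across \(w=0\), and it is the orbit map \(\partial Z\times\C\to\partial Z\times_{S^1}\C=E\).
Hence \(p\) extends to a \(G\)-equivariant submersion of \(N_{f_0}\) onto \(M\) whose fibers are the \(*\)-orbits.
It induces the required diffeomorphism.
\end{proof}

\begin{remark}
The metric just constructed can be written down.
Let \(X\) be the generating vector field of the circle action on \(M\), and let \(X^\flat=g(X,\cdot)\).
Using the section \(x\mapsto(x,\sqrt{f(x)})\) of the orbit map, one finds that the pullback of the metric under \(\Psi\) is
\[
\bigl(|X|^2+f\bigr)^{1/(n-1)}\left(g+\frac{df\otimes df}{4f}-\frac{X^\flat\otimes X^\flat}{|X|^2+f}\right),\qquad f=2\varepsilon h.
\]
\end{remark}

\begin{remark}
B\"ar and Hanke \cite{BH} point out that the circle only needs to be normal in \(G\).
The proof above covers this case as well.
Let those \(\gamma\in G\) which invert \(S^1\) act on \(M\times\C\) by \((x,w)\mapsto(\gamma x,\bar w)\).
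They reverse the generating field of \(*\), so they still preserve \(\bar g\) and \(\ell\), and \(p\) remains equivariant.
\end{remark}

We close with the application to torus actions, deduced as in \cite{W}.

\begin{cor}
\label{cor:torus}
Let a torus \(T\) of dimension \(k\geq1\) act effectively on a closed connected manifold \(M\), and suppose that \(M^T\) has a component of codimension \(2k\).
Then \(M\) carries a \(T\)-invariant metric of positive scalar curvature.
In particular this holds for torus manifolds, that is, when \(\dim M=2k\) and \(M^T\neq\emptyset\).
\end{cor}

\begin{proof}
At a point \(x\) of the given component, \(T\) acts faithfully on the normal space \(\C^k\).
This identifies \(T\) with the group of diagonal unitary matrices.
The circle which rotates only the first coordinate has a fixed point component of codimension two through \(x\), so Theorem \ref{thm:main} applies.
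For a torus manifold the same faithfulness shows that every fixed point is isolated, and thus has codimension \(2k\).
\end{proof}

\end{document}
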